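\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\sym}{\mathfrak S}
\newcommand{\m}{\mathfrak m}
\newcommand{\T}{\mathcal T}
\newcommand{\Sch}{\mathbb S}
\newcommand{\ev}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\title{General symmetric ideals below the partition threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be generated by the $\sym_n$-orbits of $r$ general forms of degree $d$ in $n$ variables, in characteristic zero. Seceleanu and \c{S}ega found the Hilbert function of $I$ above a threshold on $n$ which, for fixed $r$, is exponential in $\sqrt d$. We determine the Hilbert function and the graded character for every $r$ and every $n>d$, once $n$ exceeds an absolute constant. The answer is a maximal rank formula in each isotypic component. In the same range we obtain the regularity and the Golod property, and for $n\ge d^2$ the Weak Lefschetz Property. We also show that the formula cannot hold for all $n$: it fails in examples with $n$ of order $\sqrt d$.
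\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Bbbk$ be a field of characteristic zero and let $R=\Bbbk[x_1,\dots,x_n]$, with homogeneous maximal ideal $\m$. Fr\"oberg's conjecture \cite{Fr} predicts the Hilbert function of $R$ modulo $r$ general forms of degree $d$. In degrees $d\le e<2d$ the predicted value is $\max\{\dim R_e-r\dim R_{e-d},0\}$. Hochster and Laksov \cite{HL} proved this for $e=d+1$. Boij, Dannetun and Lundqvist \cite{BDL} proved it for $e=d+2$, and for all $e<2d$ when $n$ is large relative to $d$.

This paper concerns the analogous problem for the symmetric group $G=\sym_n$, acting by permuting the variables. An \emph{$(r,d)$-symmetric ideal} is an ideal $I$ generated by the orbits of $r$ forms $f_1,\dots,f_r\in R_d$. A property holds for a \emph{general} such ideal if it holds on a nonempty Zariski open subset of $R_d^r$. Write $A=R/I$. Let $P(d)$ count the partitions of $d$, and let $P_n(d)$ count those with at most $n$ parts.

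Extending work of Harada, Seceleanu and \c{S}ega \cite{HSS} on the case $r=1$, Seceleanu and \c{S}ega \cite[Theorem B]{SeSe} proved the following. If $I$ is general and
\begin{equation}\label{eq:old}
n\ge\max\Big\{d+1,\ 1+\frac1r\sum_{i=0}^{d-1}P(i)\Big\},
\end{equation}
then $\dim A_d=\max\{P(d)-r,0\}$ and $A_{d+1}=0$. Moreover $A$ has the Weak Lefschetz Property, is Golod for $d\ge3$, and has an explicit Betti table. The bound \eqref{eq:old} comes from Walker \cite{Wa}, who computed $A_d$ for all $n$ and showed that, for $n>d\ge2$ and $r\le P(d)$, this value of $\dim A_d$ is wrong as soon as \eqref{eq:old} fails. A different answer is therefore needed below the threshold, which for fixed $r$ is $\exp((\pi\sqrt{2/3}+o(1))\sqrt d)$. Isotypic Hilbert series in the limit $n\to\infty$ are studied by Breloer and Riener \cite{BR}.

For $\la\vdash n$ let $W_\la$ be the Specht module and $\dim\la$ its dimension. The multiplicity $m_\la(e)=[R_e:W_\la]$ is given by
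\[
\sum_e m_\la(e)q^e=s_\la(1,q,q^2,\dots)=q^{\sum_i(i-1)\la_i}\prod_h(1-q^h)^{-1},
\]
where $h$ runs over the hook lengths of $\la$. Counting linear conditions shows that every $(r,d)$-symmetric ideal satisfies
\begin{equation}\label{eq:lower}
[A_e:W_\la]\ \ge\ \max\Big\{m_\la(e)-r\dim\la\binom{n+e-d-1}{e-d},\,0\Big\}\qquad(e\ge d).
\end{equation}
Our main result replaces the second entry of \eqref{eq:old} by a constant.

\begin{introthm}\label{thmA}
There is an absolute constant $n_0$ such that, for all positive integers $d,r$ and all
\[
n\ge\max\{d+1,\,n_0\},
\]
a general $(r,d)$-symmetric ideal $I$ has the following properties.
\begin{enumerate}
\item Equality holds in \eqref{eq:lower} for all $\la\vdash n$ and $e\ge d$. Thus $A_e=R_e$ for $e<d$, and for $e\ge d$
\[
\dim A_e=\sum_{\la\vdash n}\dim\la\cdot\max\Big\{m_\la(e)-r\dim\la\binom{n+e-d-1}{e-d},\,0\Big\}.
\]
\item Among quotients by $(r,d)$-symmetric ideals, $A$ has the smallest multiplicity of every $W_\la$ in every degree.
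\item For $e\ge d$ one has $A_e\ne0$ if and only if $P_n(e)>r\binom{n+e-d-1}{e-d}$. This determines the regularity of $A$. In particular, $\m^{d+1}\subseteq I$ if and only if $rn\ge P(d+1)$.
\item If $d\ge3$, then $A$ is Golod.
\item If $n\ge d^2$, then $A$ has the Weak Lefschetz Property.
\end{enumerate}
\end{introthm}

For fixed $n$ and $d$, statements (1)--(4) are trivial for large $r$. So they hold for all but finitely many triples $(n,d,r)$ with $n>d$. The algebras in the new range need not vanish in degree $d+1$. For $r=1$ and $n=d+1$, part (3) gives the top degree $d+(4\pi/\sqrt6+o(1))\sqrt d/\log d$.

One would like equality in \eqref{eq:lower} for all $n$, as a symmetric form of Fr\"oberg's conjecture. This is false.

\begin{introthm}\label{thmB}
For a general $(r,d)$-symmetric ideal, \eqref{eq:lower} is strict for $\la=(n-1,1)$ and some $e$ in each of the following cases:
\begin{enumerate}
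\item $(n,d,r)=(3,50,1)$;
\item every sufficiently large $n$, for some $r$ and some $d\le2.1\,n^2$.
\end{enumerate}
\end{introthm}

Thus the bound $d+1$ in Theorem \ref{thmA} cannot be replaced by $\frac23\sqrt d$. We do not settle the range between $\sqrt d$ and $d$, we do not compute $n_0$, and we do not determine the Betti table below \eqref{eq:old}. Our proof needs characteristic zero, whereas \cite{SeSe} also allows characteristic greater than $n$.

The proof is a dimension count on an incidence variety, an idea taken from \cite{HL} and also used in \cite{BDL}. The main task is to bound the space of equivariant solutions of a symmetric system of differential equations. Section \ref{s:inv} describes equivariant polynomial maps, and Section \ref{s:count} counts them. Section \ref{s:level} excludes degenerate elements from a general inverse system. Section \ref{s:eq} proves the bound on solution spaces. Theorem \ref{thmA} is proved in Section \ref{s:main} and Theorem \ref{thmB} in Section \ref{s:fail}. For standard facts on Schur functions and Specht modules we refer to \cite{Mac}.

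\section{Inverse systems and traceless tensors}\label{s:inv}

All our assertions reduce to the generic ranks of matrices defined over $\mathbb Q$. We therefore take $\Bbbk=\C$.

\subsection{Duality}
Let $S=\C[y_1,\dots,y_n]$, graded positively, with $x_i$ acting as $\partial_i=\partial/\partial y_i$. The inverse system $E=\{F\in S: I\circ F=0\}$ satisfies $E_e\cong A_e$ as representations. Put $H_\la(e)=\Hom_G(W_\la,S_e)$, a space of dimension $m_\la(e)$. For $e=d+k$ and $\phi\in H_\la(e)$, define
\[
\widetilde\phi\colon W_\la\otimes R_k\to S_d,\qquad w\otimes g\mapsto g\circ\phi(w).
\]
The image of $\widetilde\phi$ is $G$-stable, so
\begin{equation}\label{eq:crit}
\phi(W_\la)\subseteq E\iff\text{each $f_i$ annihilates the image of $\widetilde\phi$}.
\end{equation}
These are $r\dim\la\dim R_k$ linear conditions on $\phi$, which proves \eqref{eq:lower}.

Since $R_d\cong\bigoplus_\la W_\la^*\otimes H_\la(d)^*$, general forms impose $r\dim\la$ \emph{general} linear conditions on $H_\la(d)$. This gives equality in \eqref{eq:lower} for $e=d$, as in \cite{Wa}.

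\subsection{Levels}
The \emph{level} of $W_\la$ is $n-\la_1$. For a partition $\alpha$ write $\alpha[n]=(n-|\alpha|,\alpha)$, which has level $|\alpha|$. Let $V=R_1$, with orthonormal basis $v_i=x_i$ for a bilinear form $\langle\,,\rangle$. Tensoring with $V$ raises levels by at most one. Young's rule, twisted by the sign, gives the following for $2l\le n$.
\begin{equation}\label{eq:level}
\parbox{0.8\textwidth}{$W_\la$ has level at least $l$ if and only if it contains a nonzero vector negated by each of $l$ disjoint transpositions.}
\end{equation}

Let $\T_j\subseteq V^{\otimes j}$ be the space of \emph{traceless} tensors. These are supported on tuples of distinct indices, and their sum over any one index is zero. For $n\ge2j$, Weyl's construction \cite[\S6.1]{SS2} gives
\[
\T_j\cong\bigoplus_{\alpha\vdash j}W_\alpha\otimes W_{\alpha[n]}
\]
as a representation of $\sym_j\times G$. By Pieri's rule, this is the whole level $j$ part of $V^{\otimes j}$. It is generated under $G$ by $t_j=\bigotimes_{s=1}^j(v_{2s-1}-v_{2s})$, since the $\sym_j$-translates of $t_j$ are linearly independent and lie in its $G$-orbit.

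Let $\Lambda=\C[p_1,p_2,\dots]$ and $Z=z\C[z]$, with $\deg p_a=\deg z^a=a$. Identify $\C[p_2,p_3,\dots]$ with $\Sym Z$ by $p_{a+1}/(a+1)\leftrightarrow z^a$, and put $\Lambda^{\le s}=\C[p_1]\otimes\Sym^{\le s}Z$. The comultiplication of $\Sym Z$ gives
\[
\Delta\colon\Lambda\otimes Z^{\otimes j}\to\Lambda\otimes Z^{\otimes(j+1)},\qquad F\otimes\tau\mapsto\sum_{a\ge1}(a+1)\frac{\partial F}{\partial p_{a+1}}\otimes\tau\otimes z^a.
\]
For $\psi\in Z$ put $\psi(y)=\sum_i\psi(y_i)v_i$, and extend this notation to tensors. Substituting power sums for the $p_a$, we get an $\sym_j$-equivariant map
\[
\ev_j\colon\Lambda\otimes Z^{\otimes j}\to\Hom_G(\T_j,S),\qquad\ev_j(F\otimes\tau)(t)=F(y)\langle t,\tau(y)\rangle.
\]

\begin{lem}\label{l:ev}
Assume $n\ge2j$.
\begin{enumerate}
\item The map $\ev_j$ is surjective. It is injective on $\C[p_1,\dots,p_{n-2j}]\otimes Z^{\otimes j}$.
\item If $y\in\C^n$ has distinct coordinates and $0\ne\tau\in Z^{\otimes j}$ has all exponents at most $n-2j$, then $\tau(y)$ is not orthogonal to $\T_j$.
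\item If $\phi=\ev_j(u)$ and $t\in\T_{j+k}\subseteq\T_j\otimes V^{\otimes k}$, then $\widetilde\phi(t)=\ev_{j+k}(\Delta^ku)(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A map from $\T_j$ extends to the permutation module on tuples of distinct indices. It is therefore given by an element of $S^{\sym_{n-j}}=\C[y_1,\dots,y_j,p_1,p_2,\dots]$. Monomials that omit one of $y_1,\dots,y_j$ give zero on $\T_j$, so $\ev_j$ is surjective. For injectivity, note that
\begin{equation}\label{eq:tj}
\ev_j(F\otimes z^{b_1}\otimes\dots\otimes z^{b_j})(t_j)=F\prod_{s=1}^j\big(y_{2s-1}^{b_s}-y_{2s}^{b_s}\big),
\end{equation}
and that $y_1,\dots,y_{2j},p_1,\dots,p_{n-2j}$ are algebraically independent.

(2) Otherwise the nonzero polynomial $\ev_j(\tau)(t_j)$ vanishes on all $2j$-tuples of distinct coordinates of $y$. Its degree in each variable is at most $n-2j$, so this is impossible, by counting roots one variable at a time.

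(3) The indices of $t$ are distinct, so the derivatives act only on the coefficients in $\Lambda$. There $\partial_i=\sum_{a\ge0}(a+1)y_i^a\,\partial/\partial p_{a+1}$. The terms with $a=0$ vanish because $t$ is traceless.
\end{proof}

For $\alpha\vdash j$, fix a primitive idempotent $\mathsf e_\alpha\in\mathbb R[\sym_j]$ of type $\alpha$ that is fixed by $\sigma\mapsto\sigma^{-1}$. We identify $W_{\alpha[n]}$ with $\mathsf e_\alpha\T_j$ and the Schur module $\Sch_\alpha Z$ with $\mathsf e_\alpha Z^{\otimes j}$. Then $\ev_j$ maps $(\Lambda\otimes\Sch_\alpha Z)_e$ onto $H_{\alpha[n]}(e)$.

\section{Counting equivariant maps}\label{s:count}

In Sections \ref{s:count}--\ref{s:eq} we assume that $d$ is large and $n>d$. We put
\[
J=\lfloor6\sqrt d/\log d\rfloor,\qquad c=\pi/\sqrt6.
\]
The letter $C$ denotes absolute constants. All $o(\cdot)$ terms refer to $d\to\infty$ and are uniform in every other parameter. We will use $J^2=o(d)$, the inequalities $2<2c<3$, and the Hardy--Ramanujan formula $P(M)\sim\exp(2c\sqrt M)/(4\sqrt3M)$.

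Let $\omega(\beta)=\dim\beta/|\beta|!$, the reciprocal of the product of the hook lengths of $\beta$. For $\beta\vdash l$ and $M\ge2l$, comparing the hooks in the first row of $\beta[M]$ with $(M-l)!$ gives
\begin{equation}\label{eq:hook}
\exp\Big(-\frac l{M-2l+1}\Big)\le\frac{(M-l)!\,\omega(\beta[M])}{\omega(\beta)}\le1.
\end{equation}
Hence, for $|\beta|,k\le J$ and $n-J\le n'\le n$,
\begin{equation}\label{eq:dim}
\dim\beta[n']=(1+o(1))\,n^{|\beta|}\omega(\beta),\qquad\dim R_k=(1+o(1))\,n^k/k!.
\end{equation}

Let $p(l,M)$ count the partitions with exactly $l$ parts and size at most $M$. Adding a staircase makes the parts distinct, so $p(l,M)\le(M+l^2)^l/l!^2$. A semistandard tableau is determined by its content and its standardization. Therefore, for $\beta\vdash l$,
\begin{equation}\label{eq:p}
\dim(\Sch_\beta Z)_{\le M}\le\dim\beta\cdot p(l,M),\qquad p(l,2d)\le\exp(o(\sqrt d))\quad(l\le J).
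\end{equation}
Finally, put $Q_\alpha(M)=\dim(\Lambda\otimes\Sch_\alpha Z)_M$. Its generating function is
\[
\mathcal Q_\alpha=s_\alpha(q,q^2,\dots)\prod_{i\ge1}(1-q^i)^{-1}=q^{\sum i\alpha_i}\prod_{h}(1-q^h)^{-1}\prod_{i\ge1}(1-q^i)^{-1},
\]
where $h$ runs over the hook lengths of $\alpha$.

\begin{lem}\label{l:Q}
Let $|\alpha|=j\le J$ and $d/2\le M'\le M\le2d$.
\begin{enumerate}
\item $Q_\alpha(M)\ge\dim\alpha\cdot P(M-j^2)$.
\item $Q_\alpha(M)\le C\exp\big(C(M-M')/\sqrt d\big)\,Q_\alpha(M')$.
\item If $\beta\subseteq\alpha$, $|\alpha/\beta|=a$ and $d\le M\le3d/2$, then
\[
(C\sqrt d)^{-a}\,\frac{\omega(\beta)}{\omega(\alpha)}\le\frac{Q_\beta(M)}{Q_\alpha(M)}\le(C/\sqrt d)^{a}\,\frac{\omega(\beta)}{\omega(\alpha)}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
We have $Q_\alpha(M)=\sum_w\dim(\Sch_\alpha Z)_w\,P(M-w)$. The standard tableaux give (1). By \eqref{eq:p} and (1), the terms with $w>d/4$ contribute $o(Q_\alpha(M))$. The Hardy--Ramanujan formula, applied to each remaining term, gives (2).

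Let $Q^+_\beta$ denote the partial sums of $Q_\beta$. From (2) and $\sum_{i\le M}P(i)\le C\sqrt{M+1}\,P(M)$ we get $Q^+_\beta(M)\asymp\sqrt d\,Q_\beta(M)$ for $2d/3\le M\le2d$.

It suffices to prove (3) for $a=1$. The hook lengths of $\alpha$ are then obtained from those of $\beta$ by adjoining a $1$ and increasing at most $j$ of the others by one. Starting from $\mathcal Q_\beta/(1-q)$, make these increases one at a time. A step replaces $X/(1-q^h)$ by $X/(1-q^{h+1})$, where the product $X$ contains the factor $(1-q)^{-2}$. These two series equal $B(1+\dots+q^h)$ and $B(1+\dots+q^{h-1})$, where
\[
B=\frac{(1-q)X}{(1-q^h)(1-q^{h+1})}
\]
has nondecreasing coefficients. Comparing averages of these coefficients gives
\[
h\,[q^M]\frac X{1-q^h}\le(h+1)\,[q^M]\frac X{1-q^{h+1}}\le h\,[q^{M+1}]\frac X{1-q^h}.
\]
The exponent $\sum i\alpha_i$ exceeds $\sum i\beta_i$ by at most $j$. Hence
\[
\frac{Q^+_\beta(M-j)}{\omega(\beta)}\le\frac{Q_\alpha(M)}{\omega(\alpha)}\le\frac{Q_\beta^+(M+j)}{\omega(\beta)}.
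\]
Since $j\le\sqrt d$, statement (3) follows from (2).
\end{proof}

\begin{lem}\label{l:high}
If $W_\mu$ has level at least $J$, then $m_\mu(d)\le\dim\mu$.
\end{lem}

\begin{proof}
Sra \cite{Sra} proved that $s_\mu(x)/s_\mu(1^M)\le s_\nu(x)/s_\nu(1^M)$ whenever $\nu$ dominates $\mu$ and $x\in\mathbb R^M_{\ge0}$. Padding $x$ with zeros and letting $M\to\infty$ gives $s_\mu(x)/\dim\mu\le s_\nu(x)/\dim\nu$. Take $\nu=(n-J,J)$ and $x=(1,q,q^2,\dots)$ with $q=\exp(-c/\sqrt d)$. Then
\[
\frac{m_\mu(d)}{\dim\mu}\le\frac{q^{-d}s_\nu(x)}{\dim\nu}\le\frac{q^{-d}}{\dim\nu}\prod_{i\ge1}\frac1{1-q^i}\prod_{i=1}^J\frac1{1-q^i}\le C\exp(2c\sqrt d)\Big(\frac{C\sqrt d}n\Big)^J.
\]
The right side is at most $\exp((2c-3+o(1))\sqrt d)<1$.
\end{proof}

\section{Levels in a general inverse system}\label{s:level}

In this section we show that, above degree $d$, differentiating an irreducible submodule of a general inverse system always produces a higher level. Case (b) of the first lemma is needed only for the Weak Lefschetz Property.

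\begin{lem}\label{l:small}
Let $I$ be general and $j\le J$. Assume either {\rm(a)} $s=0$, or {\rm(b)} $s=j$ and $n\ge d^2$. Then $E$ contains no nonzero polynomial $\ev_j(u)(t_j)$ with $u\in(\Lambda^{\le s}\otimes Z^{\otimes j})_d$.
\end{lem}

\begin{proof}
Otherwise $\ev_j(u)$ maps $\T_j$ into $E$. Using the action of $\sym_j$, we find $\beta\vdash j$ and a nonzero element of $\ev_j\big((\Lambda^{\le s}\otimes\Sch_\beta Z)_d\big)$ with image in $E$. Such elements must satisfy $r\dim\beta[n]$ general linear conditions. So it suffices to show
\[
\dim(\Lambda^{\le s}\otimes\Sch_\beta Z)_d\le\dim\beta[n].
\]
For $j=0$ both sides equal $1$. For $j\ge1$ the right side is $(1+o(1))\dim\beta\cdot n^j/j!$.

In case (a) with $j=1$, the inequality reads $d\le n-1$. For $j\ge2$, \eqref{eq:p} bounds the left side by $\dim\beta\cdot\exp(j^3/d)\,d^j/j!^2$. This suffices because $j^3/d=o(1)\cdot j$ and $j!\ge2^{j/2}$.

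In case (b), the left side is at most $\dim\beta\binom{d+j}{2j}\le(1+o(1))\dim\beta\cdot d^{2j}/(2j)!$. This suffices because $(2j)!\ge2\cdot j!$.
\end{proof}

\begin{prop}\label{p:raise}
Let $I$ be general and let $U\subseteq E_{d+k}$ be irreducible of level $j$. Then $j+k<J$, and $R_k\circ U$ has a constituent of level $j+k$.
\end{prop}

\begin{proof}
We use induction on $k$. The case $k=0$ follows from Lemma \ref{l:high} and equality in \eqref{eq:lower} for $e=d$. Let $k\ge1$. Since $U$ embeds in $V\otimes E_{d+k-1}$, we have $j\le J$. By induction, it suffices to find a constituent of level $j+1$ in $R_1\circ U$. Suppose there is none.

Let $F\ne0$ be the image of $t_j$ under a surjection $\T_j\to U$. It is negated by the transpositions $(2s-1,2s)$ with $s\le j$, and fixed by permutations of the indices above $2j$. For distinct $a,b>2j$, the polynomial $(\partial_a-\partial_b)F$ is negated by $j+1$ disjoint transpositions. By \eqref{eq:level} it vanishes. Thus $F\in\C[p_1,y_1,\dots,y_{2j}]$.

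Suppose that a monomial of $F$, in these generators, involves exactly the variables $y_i$ with $i\in\Sigma$. Applying $\prod_{i\in\Sigma}(1-(i,i+2j))$ to $F$ does not change the coefficient of that monomial, so \eqref{eq:level} gives $|\Sigma|\le j$. Since $F$ is negated by each $(2s-1,2s)$, every monomial involves exactly one variable from each pair. By \eqref{eq:tj}, we have $F=\ev_j(u)(t_j)$ with $u\in\Lambda^{\le0}\otimes Z^{\otimes j}$.

On such polynomials, $\partial_n$ acts as $\partial/\partial p_1$. The operator $\partial_{2s-1}+\partial_{2s}-2\partial_n$ acts as $d/dz$ on the $s$-th tensor factor, modulo constants. The common kernel of these operators lies in degree $j<d$. Applying them repeatedly therefore gives a nonzero element of $E_d$ of the same form. This contradicts Lemma \ref{l:small}(a).
\end{proof}

\section{Symmetric systems of differential equations}\label{s:eq}

Throughout this section, fix $\alpha\vdash j$ and $k\ge0$ with $L=j+k<J$. Put
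\[
\la=\alpha[n],\quad W=W_\la,\quad e=d+k,\quad m=m_\la(e),\quad N=\dim(W\otimes R_k).
\]
A constituent of $W\otimes R_k$ is \emph{top} if it has level $L$. The top part is the image of $\T_L$ under $\mathsf e_\alpha$ and symmetrization in the last $k$ positions. By Pieri's rule it contains one copy of $W_{\beta[n]}$ for each $\beta$ such that $\beta/\alpha$ is a horizontal strip of size $k$, and nothing else.

For a $G$-submodule $K\subseteq W\otimes R_k$, define
\[
H(K)=\{\phi\in H_\la(e):\widetilde\phi(K)=0\},\qquad h=N-\dim K.
\]
The goal of the section is the following bound.

\begin{prop}\label{p:key}
If $K\ne0$ and $K$ does not contain all the top constituents, then
\[
\dim H(K)+\dim\End_G(W\otimes R_k)\le mh/N.
\]
\end{prop}

The proof is given at the end of the section, after two lemmas. Call a quantity \emph{negligible} if it is at most $\exp((2+o(1))\sqrt d)$. Call it \emph{large} if it is at least $\exp((2c-o(1))\sqrt d)$. By Lemma \ref{l:Q}(1), $Q_\beta(M)$ is large whenever $|\beta|\le J$ and $M=d+o(d)$.

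Let $H'\subseteq H_\la(e)$ be the image under $\ev_j$ of $(\C[p_1,\dots,p_{n-2L}]\otimes\Sch_\alpha Z)_e$. A multiple of $p_a$ of degree $e$, with $a>n-2L$, has a cofactor of degree less than $3L$. Also $Q_\alpha(M)\le2^M$, by counting compositions. So Lemma \ref{l:ev}(1) gives
\begin{equation}\label{eq:stable}
Q_\alpha(e)-8^L\le\dim H'\le m\le Q_\alpha(e).
\end{equation}
In particular $m$ is large and $m=(1+o(1))Q_\alpha(e)$.

On the set of $\gamma$ such that $\gamma/\alpha$ is a horizontal strip of size $i$, the formula $\Pr_i(\gamma)=i!\,\omega(\gamma)/\omega(\alpha)$ defines a probability measure, by Pieri's rule. By \eqref{eq:dim}, each top constituent satisfies
\begin{equation}\label{eq:top}
\dim\beta[n]/N=(1+o(1))\,{\Pr}_k(\beta).
\end{equation}

\subsection{Systems with a top constituent}

\begin{lem}\label{l:B}
If $K$ contains some but not all of the top constituents, then $mh/N$ is large and $\dim H(K)=o(mh/N)$.
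\end{lem}

\begin{proof}
Let $\mathcal K$ be the set of $\beta\vdash L$ with $W_{\beta[n]}\subseteq K$. Let $\mathcal D$ be the set of $\gamma$ such that $\gamma/\alpha$ is a horizontal strip and $\gamma$ contains no member of $\mathcal K$. By \eqref{eq:top},
\begin{equation}\label{eq:hN}
h/N\ge(1-o(1))\,{\Pr}_k(\mathcal D).
\end{equation}
Some $\beta\vdash L$ lies in $\mathcal D$, and $\dim\beta\ge\dim\alpha$. Hence $\Pr_k(\mathcal D)\ge2^{-L}$, and $mh/N$ is large.

Next we claim that
\begin{equation}\label{eq:mono}
{\Pr}_{3L}(\mathcal D)\le{\Pr}_k(\mathcal D).
\end{equation}
Let $X$ be a graded quotient of a free module generated in degree zero over a polynomial ring $B$. Then $\dim X_i/\dim B_i$ is nonincreasing in $i$, a standard form of Macaulay's bound. To see this, pass to a monomial initial module. Deleting a random factor from a uniformly random monomial of degree $i+1$ gives a uniformly random monomial of degree $i$, and divisors of standard monomials are standard. Now apply this to the quotient of $\Sym\C^M\otimes\Sch_\alpha\C^M$ by the submodule $\bigoplus_{\gamma\notin\mathcal D}\Sch_\gamma\C^M$. Letting $M\to\infty$ gives \eqref{eq:mono}.

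We now describe the solutions. By Lemma \ref{l:ev}(1) and (3), an element of $H'\cap H(K)$ is $\ev_j(u)$ for some
\[
u\in\Lambda\otimes\Sch_\alpha Z=\C[p_1]\otimes\bigoplus_\gamma\Sch_\gamma Z
\]
such that $\Delta^ku$ has zero component in $\Lambda\otimes\Sch_\beta Z$ for each $\beta\in\mathcal K$. We use the following theorem of Olver \cite[\S1.3]{SS1}: the submodule of $\Sym\otimes\,\Sch_\alpha$ generated by $\Sch_\beta$ contains every summand $\Sch_\gamma$ with $\gamma\supseteq\beta$. Dually, the $\beta$-component of $\Delta^k$ is nonzero on each such $\Sch_\gamma Z$. The decomposition is multiplicity free, so $u$ lies in $\C[p_1]\otimes\bigoplus_{\gamma\in\mathcal D}\Sch_\gamma Z$. By \eqref{eq:stable}, the degree $e$ part of this space bounds $\dim H(K)$ up to a negligible error.

The summands with $\gamma_1<L$ lie in $\Lambda^{\le L}\otimes\Sch_\alpha Z$. By \eqref{eq:p} they contribute at most $\dim\alpha\cdot\exp(o(\sqrt d))$. This is negligible, since $\dim\alpha\le\sqrt{J!}$.

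Group the summands with $\gamma_1\ge L$ according to $\nu=(\gamma_2,\gamma_3,\dots)$, and put $\delta=j-|\nu|$. For these $\gamma$, membership in $\mathcal D$ depends only on $\nu$. In particular $\gamma^*=(3L+\delta,\nu)$ belongs to $\mathcal D$. Also $\delta\ge1$, because $(L,\alpha)$ contains every member of the nonempty set $\mathcal K$.

An element of $\Sch_\gamma Z$ of $z$-degree $w$ has degree $w+\gamma_1-\delta$ in $\Lambda\otimes\Sch_\alpha Z$. The coefficientwise inequality $s_\gamma\le s_\nu s_{(\gamma_1)}$ therefore bounds the Hilbert series of the group indexed by $\nu$ by
\[
\frac{q^{-\delta}s_\nu(q,q^2,\dots)}{1-q}\sum_{i\ge0}s_{(i)}(q^2,q^3,\dots)=q^{-\delta}\mathcal Q_\nu.
\]
On the other hand, \eqref{eq:hook} gives $\Pr_{3L}(\gamma^*)\ge\frac12(4L)^{-\delta}\omega(\nu)/\omega(\alpha)$. By Lemma \ref{l:Q}, the group contributes at most
\[
Q_\nu(e+\delta)\le(CL/\sqrt d)^\delta\,{\Pr}_{3L}(\gamma^*)\,Q_\alpha(e)=o(m)\,{\Pr}_{3L}(\gamma^*).
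\]
Summing over $\nu$ and using \eqref{eq:mono} and \eqref{eq:hN} finishes the proof.
\end{proof}

\subsection{Systems without a top constituent}

Write $\rk K=m-\dim H(K)$.

\begin{lem}\label{l:C}
If $K\ne0$ contains no top constituent, then $\rk K$ is large and $m\dim K/N=o(\rk K)$.
\end{lem}

\begin{proof}
\emph{Step 1: an upper bound for $\dim K$.} Totally order the partitions $\kappa\vdash k$ so that the Euclidean norm $\|\kappa\|$ is nondecreasing. Let $K_{\le\kappa}$ consist of the elements of $K$ all of whose monomials have type at most $\kappa$. Let $Y_\kappa\subseteq W$ be the space of coefficients of $x^\kappa$ in $K_{\le\kappa}$. Since $K$ is $G$-stable,
\[
\dim K\le\sum_\kappa|G\cdot x^\kappa|\dim Y_\kappa.
\]
Let $\kappa$ have $l$ parts, and put $\delta=k-l$. The number of monomials of degree $k$ involving exactly $k-\delta$ variables is $\binom n{k-\delta}\binom{k-1}\delta\le(k^2/n)^\delta\dim R_k$.

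The space $Y_\kappa$ is stable under the stabilizer of $x^\kappa$. This contains the group $G'$ of permutations of the indices above $l$. The $G'$-constituents of $W$ are the $W_{\beta[n-l]}$ with $\beta\subseteq\alpha$ and $a=|\alpha/\beta|\le l$. By the branching rule, each has multiplicity at most $k^a$. Let $\mathcal A_{\kappa,a}$ be the set of $\beta\vdash j-a$ that occur in $Y_\kappa$, and put
\[
\xi_{\kappa,a}=\sum_{\beta\in\mathcal A_{\kappa,a}}\omega(\beta)/\omega(\alpha).
\]
Using \eqref{eq:dim}, we obtain
\begin{equation}\label{eq:upper}
\frac{\dim K}N\le2\sum_{\delta,a\ge0}\Big(\frac{k^2}n\Big)^\delta\Big(\frac kn\Big)^a\max_{\kappa\text{ with }k-\delta\text{ parts}}\xi_{\kappa,a}.
\end{equation}

\emph{Step 2: from derivatives to products.} In orthonormal bases of $W$ and $K$, the inclusion $K\subseteq W\otimes R_k$ is a matrix $\mathsf g$ of forms of degree $k$. The number $\rk K$ is the rank of
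\[
\mathsf g(\partial)\colon H_\la(e)\to\Hom_G(K,S_d).
\]
For the apolar Hermitian product, the adjoint of this map is multiplication by $\overline{\mathsf g}(y)^{T}$, where the bar conjugates coefficients. This adjoint is injective on the image of the multiplication map
\[
\mathsf g(y)\colon H_\la(d-k)\to\Hom_G(K,S_d).
\]
Indeed, if $\overline{\mathsf g}^T\mathsf g\,\phi=0$, then $\mathsf g\,\phi$ vanishes at every real point. So $\rk K$ is at least the rank of this multiplication map.

Let $\varrho(D)$ be the rank, at a general $y\in\C^n$, of the pairing between
\[
\{g(y):g\in K\}\subseteq V^{\otimes j}\qquad\text{and}\qquad\{\tau(y):\tau\in(Z^{\otimes j})_{\le D}\}.
\]
Choose homogeneous tensors $\tau$, with $\varrho(D)$ of them of degree at most $D$ for each $D$, whose images under $\mathsf g(y)$ are independent over $\C(y)$. Multiply them by symmetric polynomials. Since $d-k<n$, this gives
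\begin{equation}\label{eq:rho}
\rk K\ge\sum_{D\le d-k}\big(\varrho(D)-\varrho(D-1)\big)P(d-k-D).
\end{equation}

\emph{Step 3: a lower bound for $\varrho$.} Fix $\kappa$ and $a$ with $\mathcal A=\mathcal A_{\kappa,a}\ne\emptyset$, and put $\sigma=j(\delta+a+3)$. We claim that
\begin{equation}\label{eq:claim}
\varrho(D)\ge\sum_{\beta\in\mathcal A}\dim(\Sch_\beta Z)_{\le D-\sigma}\qquad(D\le d-k).
\end{equation}

Let $\Sigma$ consist of all $i$ with $\kappa_i\ge2$, together with the first $a$ indices with $\kappa_i=1$, or all of them if there are fewer. Then $|\Sigma|\le\delta+a$. Consider a point $y$ depending on a parameter $\zeta\to\infty$, with
\[
y_i=(i+1)\zeta^{\kappa_i}\quad(i\in\Sigma),\qquad y_i=\zeta\quad(i\le l,\ i\notin\Sigma).
\]
The remaining coordinates $y'=(y_{l+1},\dots,y_n)$ are fixed and distinct.

If an exponent vector $b\ne\kappa$ has $\|b\|\le\|\kappa\|$, then $\langle b,\kappa\rangle<\|\kappa\|^2$. So for $g\in K_{\le\kappa}$, the vector $g(y)/y^\kappa$ tends to the coefficient of $x^\kappa$ in $g$.

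Let $\mathcal B$ be the set of values $y_1,\dots,y_l$, so that $|\mathcal B|\le\delta+a+1$. For $\psi\in Z$ and $i\in\Sigma$, consider the elements
\[
\psi(z)\prod_{b\in\mathcal B}\Big(1-\frac zb\Big)\qquad\text{and}\qquad\frac z{y_i}\prod_{b\in\mathcal B\setminus\{y_i\}}\frac{z-b}{y_i-b}
\]
of $Z$. Their values at $y$ tend to $\psi(y')=\sum_{s>l}\psi(y_s)v_s$ and to $v_i$, respectively.

Call a \emph{test tensor} one that has vectors $v_i$, with $i\in\Sigma$, in $a$ of the $j$ positions and $\tau(y')$ in the others, where $\tau\in(Z^{\otimes(j-a)})_{\le D-\sigma}$. By semicontinuity, $\varrho(D)$ is at least the rank of the pairing between $Y_\kappa$ and the test tensors.

A \emph{filling} $\theta$ assigns indices at most $l$ to some of the $j$ positions. For $w\in W$, let $w_\theta$ be the corresponding coefficient, a tensor in the remaining positions with indices above $l$. The map $w\mapsto w_\theta$ is $G'$-equivariant.

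For $\beta\in\mathcal A$, choose a copy $U^\beta\subseteq Y_\kappa$ of $W_{\beta[n-l]}$. Choose a filling $\theta(\beta)$ with as many positions as possible subject to $U^\beta_{\theta(\beta)}\ne0$. Since $W$ is traceless, the sum of $w_\theta$ over one index is minus a sum of coefficients for larger fillings. Hence $U^\beta_{\theta(\beta)}$ is traceless. It has level $j-a$, so $\theta(\beta)$ fills exactly $a$ positions. After permuting the indices with $\kappa_i=1$, which preserves $Y_\kappa$, we may assume that its indices lie in $\Sigma$.

For each $\beta$, use the test tensors with filling $\theta(\beta)$ and with $\tau$ in the $\beta$-isotypic part under $\sym_{j-a}$. They are orthogonal to $U^{\beta'}$ for $\beta'\ne\beta$, because $U^{\beta'}_{\theta(\beta)}$ lies in the summand $W_{\beta'}\otimes W_{\beta'[n-l]}$ of the traceless tensors.

The exponents of $\tau$ are at most $D-\sigma\le n-l-2j$, so Lemma \ref{l:ev}(2) applies to $y'$. It shows that $\tau\mapsto\langle-,\tau(y')\rangle$ is an $\sym_{j-a}$-equivariant injection
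\[
W_\beta\otimes(\Sch_\beta Z)_{\le D-\sigma}\to(W_\beta\otimes W_{\beta[n-l]})^*.
\]
By Schur's lemma, the pairing with $U^\beta$ has rank $\dim(\Sch_\beta Z)_{\le D-\sigma}$. This proves \eqref{eq:claim}.

\emph{Step 4: comparison.} The function $P$ is nondecreasing, so summation by parts in \eqref{eq:rho} and \eqref{eq:claim} give
\[
\rk K\ge\sum_{\beta\in\mathcal A}Q_\beta(d-k-\sigma).
\]
Some $\mathcal A$ is nonempty and $\sigma=O(J^2)=o(d)$, so $\rk K$ is large. Since $2k+\sigma\le(\delta+a+5)\sqrt d$, Lemma \ref{l:Q} also gives
\begin{equation}\label{eq:xi}
\rk K\ge C^{-(1+\delta+a)}\,d^{-a/2}\,\xi_{\kappa,a}\,m.
\end{equation}

Suppose first that the term $(\delta,a)=(0,0)$ in \eqref{eq:upper} is nonzero. Then $\xi_{(1^k),0}=1$, so $\rk K\ge m/C$. By \eqref{eq:top} we have $\dim K/N=o(1)$, and we are done. Otherwise \eqref{eq:upper} and \eqref{eq:xi} give
\[
\frac{m\dim K}N\le C\rk K\sum_{(\delta,a)\ne(0,0)}\Big(\frac{Ck^2}n\Big)^\delta\Big(\frac{Ck\sqrt d}n\Big)^a=o(\rk K),
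\]
because $k=o(\sqrt d)$ and $n>d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
By Lemmas \ref{l:B} and \ref{l:C}, the difference $mh/N-\dim H(K)$ is large. It remains to show that $\dim\End_G(W\otimes R_k)$ is negligible.

This space is the direct sum, over the orbits of pairs of monomials of degree $k$, of the endomorphisms of $W$ commuting with the stabilizer of the pair. Each orbit has a representative in the first $2k$ variables. So there are at most $64^k$ orbits, and each stabilizer contains a copy of $\sym_{n-2k}$.

The length of $W$ over $\sym_{n-2k}$ is the number of ways to remove $2k$ boxes from $\la$ in succession. At most $\min\{j,2k\}\le2L/3$ of the removals take place below the first row, with at most $\sqrt{2J}$ choices for each. The length is therefore at most $4^k(2J)^{J/3}$, and
\[
\dim\End_G(W\otimes R_k)\le C^J(2J)^{2J/3}\le\exp((2+o(1))\sqrt d).\qedhere
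\]
\end{proof}

\section{The Hilbert function and the Weak Lefschetz Property}\label{s:main}

Fix $d_0$ such that the arguments of Sections \ref{s:count}--\ref{s:main} apply for $d\ge d_0$, and put $n_0=1+\sum_{i<d_0}P(i)$. If $d<d_0$ and $n\ge\max\{d+1,n_0\}$, then \eqref{eq:old} holds. In that case (1), (4) and (5) of Theorem \ref{thmA} follow from \cite[Theorem B]{SeSe} and equality in \eqref{eq:lower} for $e=d$. In proving those three parts we therefore assume $d\ge d_0$.

\begin{proof}[Proof of Theorem \ref{thmA}(1)--(4)]
(1) Let $\la$ have level $j$ and let $e=d+k$. If $j+k\ge J$, then $[A_e:W_\la]=0$ by Proposition \ref{p:raise}, so \eqref{eq:lower} is an equality. Only finitely many pairs $(\la,e)$ remain. Fix one, and use the notation of Section \ref{s:eq}.

Call $\phi\in H_\la(e)$ \emph{good} if $\ker\widetilde\phi$ does not contain all the top constituents. Stratify the good $\phi$ by the isomorphism type of $K=\ker\widetilde\phi$. The submodules of a given type form a product of Grassmannians, of dimension at most $\dim\End_G(W\otimes R_k)$. By Proposition \ref{p:key}, a stratum on which $\widetilde\phi$ has rank $h<N$ has dimension at most $mh/N$. For $h=N$ this bound is trivial.

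By \eqref{eq:crit}, for $\phi$ in such a stratum the condition $\phi(W)\subseteq E$ imposes exactly $rh$ linear conditions on $(f_1,\dots,f_r)$. The incidence variety over the stratum thus has dimension at most
\[
r\dim R_d+(m-rN)\frac hN\le r\dim R_d+\max\{m-rN,0\}.
\]
So for general forms, the good elements of $\Hom_G(W,E_e)$ form a set of dimension at most $\max\{m-rN,0\}$. By Proposition \ref{p:raise}, every nonzero element of this vector space is good. This is the reverse of \eqref{eq:lower}.

(2) This follows from (1) and \eqref{eq:lower}.

(3) A transitive permutation module contains at most $\dim\la$ copies of $W_\la$. Hence $m_\la(e)\le\dim\la\cdot P_n(e)$, with equality for $\la=(n)$. By (1), $A_e\ne0$ exactly when the trivial representation occurs in it. Finally, $P_n(d+1)=P(d+1)$ because $n>d$.

(4) Proposition \ref{p:raise} gives $\m^{d+J}\subseteq I$, and so $\m^{2d-2}\subseteq I\subseteq\m^d$. These inclusions imply that $R/I$ is Golod, by a theorem of L\"ofwall \cite{Lo}.
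\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(5)]
Let $\ell=\sum\ell_ix_i$ have distinct coefficients. We show that $\ell$ acts injectively on $E_d$. Then multiplication by $\ell$ maps $A_{e-1}$ onto $A_e$ for $e=d$, and hence for all $e\ge d$. It is injective for $e<d$.

Suppose that $0\ne F\in E_d$ and $\ell\circ F=0$. Let $j<J$ be the highest level in which $F$ has a nonzero component. Put $\Omega=\{1,\dots,2j+1\}$, and for $\Sigma\subseteq\Omega$ put
\[
D_\Sigma=\prod_{s\in\Sigma}\big(1-(2s-1,2s)\big).
\]
By \eqref{eq:level}, after permuting the variables we may assume $D_{\{1,\dots,j\}}F\ne0$.

By Lemma \ref{l:ev}(1), $F$ is a sum of products of a symmetric polynomial and a monomial in at most $j$ variables. For $|\Sigma|=j$, the operator $D_\Sigma$ kills such a product unless the monomial involves exactly one variable from each pair in $\Sigma$. So $D_\Sigma F$ has the form \eqref{eq:tj}, on the pairs in $\Sigma$, for some $u_\Sigma\in(\Lambda\otimes Z^{\otimes\Sigma})_d$.

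Let $\Delta_s$ be the operator $\Delta$ with its new factor placed in position $s$. Put $\eta_s=\ell_{2s-1}-\ell_{2s}\ne0$. For $|\Sigma'|=j+1$, the only terms that survive in $D_{\Sigma'}(\ell\circ F)$ are those in which $\ell$ differentiates the symmetric factor and introduces a variable from the one missing pair. Since $n\ge d^2$, the map $\ev_{j+1}$ is injective in degree $d-1$. We obtain
\[
\sum_{s\in\Sigma'}\eta_s\Delta_s\,u_{\Sigma'\setminus\{s\}}=0.
\]
The operators $\Delta_s$ commute. Hence the elements $X_\Sigma=\big(\prod_{s\in\Omega\setminus\Sigma}\eta_s\Delta_s\big)u_\Sigma$ satisfy
\[
\sum_{s\in\Sigma'}X_{\Sigma'\setminus\{s\}}=0\qquad\text{for all }\Sigma'\subseteq\Omega\text{ with }|\Sigma'|=j+1.
\]
The inclusion matrix between the $j$-subsets and the $(j+1)$-subsets of a $(2j+1)$-set is invertible \cite{Go}. So every $X_\Sigma$ vanishes. This says that $\Delta^{j+1}u_\Sigma=0$, that is, $u_\Sigma\in\Lambda^{\le j}\otimes Z^{\otimes\Sigma}$. The nonzero element $D_{\{1,\dots,j\}}F$ of $E_d$ now contradicts Lemma \ref{l:small}(b).
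\end{proof}

\section{Failure of maximal rank in few variables}\label{s:fail}

In this section $n$ and $d$ are arbitrary. The obstruction is that invariants in one degree force copies of the standard representation in the degree below.

\begin{lem}\label{l:fail}
Let $e=d+k$ with $k\ge0$, and let $I$ be general. Then \eqref{eq:lower} is strict for $\la=(n-1,1)$ in degree $e$ whenever
\begin{equation}\label{eq:window}
\frac{\sum_{i=1}^{n-1}P_n(e-i)}{(n-1)\dim R_k}\le r<\frac{P_n(e+1)}{\dim R_{k+1}}.
\end{equation}
\end{lem}

\begin{proof}
The hook formula gives $m_{(n-1,1)}(e)=\sum_{i=1}^{n-1}P_n(e-i)$. So the first inequality says that the right side of \eqref{eq:lower} is zero. By the second inequality and \eqref{eq:lower}, there is a nonzero invariant $F\in E_{e+1}$. It is not a multiple of $p_1^{e+1}$, since $f_1(1,\dots,1)\ne0$. The polynomials $(\partial_a-\partial_b)F$ therefore span a copy of $W_{(n-1,1)}$ in $E_e$.
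\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
(1) Take $k=33$ and $e=83$. The number $P_3(M)$ is the integer nearest to $(M+3)^2/12$. Thus $P_3(82)+P_3(81)=602+588=1190=2\dim R_{33}$, while $P_3(84)=631>630=\dim R_{34}$. So \eqref{eq:window} holds with $r=1$.

(2) In this part $o(1)$ refers to $n\to\infty$. Take $k=4n$ and $q=\exp(-1/(2n))$. Put $\Pi=\prod_{i=1}^n(1-q^i)^{-1}$. The distribution $M\mapsto P_n(M)q^M/\Pi$ is that of $\sum_{i=1}^niX_i$, for independent geometric variables $X_i$. Its mean $\sum_i i/(q^{-i}-1)$ lies between $2n^2-n(n+1)/4$ and $2n^2$, and its variance is at most $4n^3$.

Sum over $1.7n^2\le e\le2.1n^2$. Chebyshev's inequality gives
\[
\sum_eP_n(e+1)q^e\ge(1-o(1))\Pi.
\]
On the other hand,
\[
\sum_e\frac{q^e}{n-1}\sum_{i=1}^{n-1}P_n(e-i)\le\frac\Pi{n-1}\sum_{i=1}^{n-1}q^i=\big(2-2\exp(-\tfrac12)+o(1)\big)\Pi,
\]
and $2-2\exp(-\frac12)<0.787$. Hence some $e$ in this interval satisfies
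\[
\frac1{n-1}\sum_{i=1}^{n-1}P_n(e-i)\le0.79\,P_n(e+1).
\]
Since $\dim R_k/\dim R_{k+1}=(4n+1)/(5n)>0.8$, the two ends of \eqref{eq:window} differ by at least $0.01\,P_n(e+1)/\dim R_k$. For large $n$,
\[
P_n(e+1)\ge\frac{\dim R_{e+1}}{n!}\ge\frac{(1.7n^2)^{n-1}}{n!\,(n-1)!}\ge12.5^n,\qquad\dim R_k\le\binom{5n}n\le\Big(\frac{5^5}{4^4}\Big)^n<12.3^n.
\]
So the difference exceeds $1$, and some positive integer $r$ satisfies \eqref{eq:window}. Lemma \ref{l:fail} applies with $d=e-4n\le2.1n^2$.
\end{proof}

\end{document}
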